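\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\smallbreak}

\begin{document}

\title[Critical growth in the gradient with a variable coefficient]{Uniqueness and multiplicity for $p$-Laplacian problems with critical growth in the gradient and a variable coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[ \tag{$P_\lambda$} -\Delta_pu=\lambda c(x)|u|^{p-2}u+\mu(x)|\nabla u|^p+h(x),\quad u\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega).\]
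For constant $\mu>0$, De Coster and Fern\'andez proved uniqueness for $\lambda\le0$, and the existence of two solutions for small $\lambda>0$ whenever $(P_0)$ is solvable. We show that, for $N\ge3$ and bounded measurable $\mu\ge\mu_1>0$, each of these two results holds if and only if $p\le2$ or $\mu$ is constant. We also give a condition that restores multiplicity for every $p$ and every such $\mu$, and partial results in the plane.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $1<p<\infty$. This paper deals with the boundary value problem
\[ \tag{$P_\lambda$} -\Delta_pu=\lambda c(x)|u|^{p-2}u+\mu(x)|\nabla u|^p+h(x),\quad u\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega),\]
where
\[ \tag{$A_0$}\left\{\begin{aligned}
&\Omega\subset\R^N,\ N\ge2,\text{ is a bounded Lipschitz domain},\\
&c,h\in L^q(\Omega)\text{ for some }q>\max\{N/p,1\},\quad c\gneqq0,\quad \mu\in L^\infty(\Omega).
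\end{aligned}\right.\]
In the non-coercive case $\lambda>0$ we also assume
\[ \tag{$A_1$} 0<\mu_1\le\mu(x)\le\mu_2\quad\text{a.e. in }\Omega.\]

For $p=2$ a variable coefficient $\mu$ is no obstacle. Arcoya, De Coster, Jeanjean and Tanaka \cite{ADJT14,ADJT15} proved uniqueness for $\lambda\le0$. Under $(A_1)$ and $h\gneqq0$, they also found two solutions for small $\lambda>0$ as soon as $(P_0)$ is solvable. This multiplicity result was extended in \cite{DJ,So,DFJ}, and to fully nonlinear uniformly elliptic operators in \cite{NS}.

For general $p$, De Coster and Fern\'andez \cite{DF} treated a \emph{constant} $\mu>0$. They proved that $(P_\lambda)$ has at most one solution if $\lambda\le0$ \cite[Theorem 1.2]{DF}, and at least two solutions for small $\lambda>0$ if $(P_0)$ is solvable \cite[Theorem 1.4]{DF}. They left open the question of uniqueness under $(A_0)$ alone. The multiplicity results of \cite{CM,CT} also rest on a change of unknown, which needs a coefficient independent of $x$. Comparison principles under further hypotheses can be found in \cite{Po,LPR}.

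Our main result gives the exact range of validity of these two theorems of \cite{DF}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\ge3$, be a bounded Lipschitz domain and let $\mu$ satisfy $(A_1)$. The following are equivalent, with $c$ and $h$ ranging over all functions allowed by $(A_0)$:
\begin{itemize}
\item[i)] $p\le2$ or $\mu$ is constant a.e.
\item[ii)] For every $\lambda\le0$, $(P_\lambda)$ has at most one solution.
\item[iii)] If $(P_0)$ has a solution, then $(P_\lambda)$ has at least two solutions for all small $\lambda>0$.
\item[iv)] If $(P_0)$ has a solution, then $(P_\lambda)$ has a solution for some arbitrarily small values $\lambda>0$.
\end{itemize}
The equivalence of i) and ii) holds for every $\mu\in L^\infty(\Omega)$.
\end{theorem}

It follows from the next three theorems, which cover all $N\ge2$.

\begin{theorem}\label{uniq}
Assume $(A_0)$ and $\lambda\le0$. Then $(P_\lambda)$ has at most one solution in each of the following cases:
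\begin{itemize}
\item[a)] $1<p\le2$;
\item[b)] $N=2$, $2<p\le4$, $\mu$ is locally Lipschitz, and $c,h$ are bounded.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mult}
Assume $(A_0)$, $(A_1)$ and one of the following conditions:
\begin{itemize}
\item[a)] $(P_0)$ has exactly one solution;
\item[b)] for some $\theta\in(0,1)$, $(P_0)$ with $h^+-\theta h^-$ in place of $h$ has an upper solution.
\end{itemize}
Then there exist $\Lambda,R,K_0>0$ such that, for $0<\lambda<\Lambda$, $(P_\lambda)$ has two solutions with
\[\|u_1\|_\infty<R<\max u_2\le(K_0/\lambda)^{1/(p-1)}.\]
\end{theorem}

\begin{theorem}\label{counter}
Let $p>2$ and let $\Omega$ be a bounded Lipschitz domain. If $N\ge3$, let $\mu\in L^\infty(\Omega)$ be any non-constant function. If $N=2$, fix $m_0<m_1$ and let $\mu$ be the function with these two values built in Section \ref{S5}. Then:
\begin{itemize}
\item[a)] There are $h\in L^\infty(\Omega)$, of arbitrarily small norm, for which $(P_0)$ has uncountably many solutions.
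\item[b)] If $(A_1)$ holds, there is $h\in L^\infty(\Omega)$ such that $(P_0)$ has a solution while $(P_\lambda)$, with $c\equiv1$, has no solution for any small $\lambda>0$.
\end{itemize}
\end{theorem}

\begin{remark}
By \cite[Theorem 1.2]{DF}, Theorem \ref{mult} a) contains \cite[Theorem 1.4]{DF}. Condition b) holds whenever $(P_0)$ is solvable and $h$ does not change sign.
\end{remark}

\begin{remark}
By Theorem \ref{uniq} b), Theorem \ref{counter} does not hold for every non-constant $\mu$ when $N=2$. We do not classify all coefficients in the plane. In particular, Lipschitz $\mu$ with $N=2$ and $p>4$ is not covered.
\end{remark}

The main work is in Theorem \ref{counter}. The equation linearized at a solution $v$ is $\Div(A\nabla w)+p'\mu A\nabla v\cdot\nabla w=0$, with $A\simeq|\nabla v|^{p-2}I$. For $p>2$, a thin bump of $v$ along a curve therefore behaves like an insulated wire. If the height of the bump switches from $g$ to $-g$ at a place where $\mu\approx m$, the flux of $w$ is multiplied by about $1+Cmg$. Switching back at a place where $\mu$ is larger gives a net loss of flux. For wires of radius $d$, a bounded $h$ allows $g\approx d^{p'}$, and there is room for about $d^{1-N}$ switches. As $p'<2\le N-1$, the whole flux can be absorbed, and $w$ can have an interior maximum.

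The proof of Theorem \ref{uniq} a) adapts the truncation argument used in \cite{ADJT14}, which goes back to \cite{BoMa}. Such a result was anticipated in \cite{DF}. Theorem \ref{mult} uses degree theory, as in \cite{ADJT15,DJ}, and a perturbation of upper solutions in the manner of \cite{BM}.

Section \ref{S2} collects preliminary results. Theorems \ref{uniq} and \ref{mult} are proved in Sections \ref{S3} and \ref{S4}. The wires are built in Section \ref{S5} and the loss of flux is established in Section \ref{S6}. Section \ref{S7} contains the proofs of Theorems \ref{counter} and \ref{main}.

\medbreak
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}
\item[1)] $p'=p/(p-1)$, $a(\xi)=|\xi|^{p-2}\xi$ and $\F[u]=-\Delta_pu-\mu|\nabla u|^p$.
\item[2)] $\|u\|=\|\nabla u\|_p$ and $E=W_0^{1,p}(\Omega)\cap C(\overline\Omega)$. We may assume $q<\infty$.
\item[3)] $f\simeq g$ means $g/C\le f\le Cg$.
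\end{enumerate}

\section{Preliminaries}\label{S2}

Differential inequalities are meant in the weak sense. Lower and upper solutions belong to $W^{1,p}(\Omega)\cap L^\infty(\Omega)$, as in \cite[Definition 2.1]{DF}. We use the following known facts.

\begin{itemize}
\item[(F1)] If $\alpha\le\beta$ are a lower and an upper solution of $(P_\lambda)$, there is a solution between them \cite{BMP}. As that result covers Leray--Lions operators, it also applies, by translation, to smooth non-zero boundary data.
\item[(F2)] Let $u$ be bounded with $|\Delta_pu|\le C|\nabla u|^p+f$. If $u\in W_0^{1,p}(\Omega)$, it is H\"older continuous on $\overline\Omega$, with a bound depending only on $C$, $\|u\|_\infty$, $\|f\|_q$ and the fixed data \cite[Chapter IV]{LU}. If $f$ is bounded, $u$ satisfies $C^{1,\alpha}$ estimates in the interior, and up to $C^{1,1}$ parts of the boundary on which it is constant \cite{DB,Li}.
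\item[(F3)] The operator $\cS=(-\Delta_p)^{-1}:L^q(\Omega)\to E$ is order preserving, maps weakly convergent sequences to convergent ones, and satisfies $\|\cS f\|_\infty^{p-1}\le C\|f\|_q$. Non-negative $p$-superharmonic functions in a domain are positive or identically zero \cite{Va}.
\item[(F4)] Let $u\ge u_1$ be locally Lipschitz in an open set $G$. If $\F[u_1]\le f$ in $G$ and $\F[u]\le f$ in $\{u>u_1\}$, then $\F[u]\le f$ in $G$. (Test with $\varphi(1-\eta)$ and $\varphi\eta$, where $\eta=\min\{1,(u-u_1)/\epsilon\}$, add, and let $\epsilon\to0$.)
\end{itemize}

Given two functions $u,v$, we always write
\[w=u-v,\quad\rho=|\nabla u|+|\nabla v|,\quad J=a(\nabla u)-a(\nabla v),\quad e=J\cdot\nabla w\simeq\rho^{p-2}|\nabla w|^2 .\]
Since $\rho\le4|\nabla v|$ or $\rho\le2|\nabla w|$ at each point,
\begin{equation}\label{rho}
\rho^p\le C(|\nabla v|^p+e).
\end{equation}
Let $M=\operatorname{ess\,sup}w$, $l<M$, and suppose that $w_l=(w-l)^+$ vanishes on the boundary. If $\F[u]-\F[v]\le-f\le0$ on $\{w>l\}$, testing with $w_l$ and using Young's inequality gives
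\begin{equation}\label{energy}
\int_{\{w>l\}}e+\int fw_l\le C\int_{\{l<w<M\}}\rho^pw_l^2 .
\end{equation}

For $p>2$ we have $J=\bar A\nabla w$ with the symmetric matrix $\bar A=\int_0^1Da(\nabla v+s\nabla w)\,ds\simeq\rho^{p-2}I$. From $Da(\xi)\xi=(p-1)a(\xi)$ we get $|\nabla u|^p-|\nabla v|^p=p'(J\cdot\nabla v+\vartheta)$ with $0\le\vartheta\le e$. Hence $\F[u]=\F[v]$ reads
\begin{equation}\label{diff}
\int J\cdot\nabla\varphi=p'\int\mu\,(J\cdot\nabla v+\vartheta)\,\varphi .
\end{equation}
If $u,v\in C^1$, this is also a linear equation $\Div(\bar A\nabla w)+\mathbf b\cdot\nabla w=0$ with $|\mathbf b|\le C\rho^{p-1}$. It is locally uniformly elliptic on $\{\nabla v\ne0\}$. There the local boundedness estimate and the strong maximum principle \cite[Theorems 8.17 and 8.19]{GT} apply.

\begin{lemma}\label{strict}
Let $u,v\in W^{1,p}(G)\cap L^\infty(G)$ with $(u-v)^+\in W_0^{1,p}(G)$ and $G$ bounded. If $\F[v]\ge\F[u]+\epsilon|\nabla v|^p$ for some $\epsilon>0$, then $u\le v$.
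\end{lemma}

\begin{proof}
Suppose $M>0$ and take $l$ close to $M$. By \eqref{rho} and $w_l\le M-l$, the right-hand side of \eqref{energy} is absorbed by the left-hand side. So $\nabla w_l=0$, a contradiction.
\end{proof}

\begin{lemma}\label{compact}
Let $u_j\in E$ be bounded in $L^\infty(\Omega)$ and solve $-\Delta_pu_j=\mu\min\{|\nabla u_j|^p,n_j\}+f_j$. Assume that $n_j\to\infty$ ($n_j=\infty$ is allowed) and that $f_j$ is bounded in $L^q(\Omega)$. Then a subsequence converges in $E$. If $f_j\to f$, its limit solves $\F[u]=f$.
\end{lemma}

\begin{proof}
Testing with $u_je^{\gamma u_j^2}$, $\gamma$ large, bounds $\|u_j\|$. By (F2), a subsequence converges uniformly and weakly to some $u$. Testing with $u_j-u$ gives $\int a(\nabla u_j)\cdot\nabla(u_j-u)\to0$, and hence strong convergence.
\end{proof}

\section{Uniqueness results}\label{S3}

Let $u,v$ be two solutions of $(P_\lambda)$ with $\lambda\le0$. They are continuous by (F2). We assume $M=\max w>0$ and look for a contradiction. Note that $\F[u]\le\F[v]$ on $\{w>0\}$.

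\begin{proof}[\textbf{Proof of Theorem \ref{uniq} a)}]
We first show that, for every $\epsilon>0$,
\begin{equation}\label{form}
\int\rho^p|\psi|^p\le\epsilon\|\psi\|^p+C_\epsilon\|\psi\|_p^p,\qquad\psi\in W_0^{1,p}(\Omega).
\end{equation}
By Fatou's lemma we may take $\psi$ bounded. Choose a smooth $\tilde u$ with $\|u-\tilde u\|_\infty\le\epsilon$ and test $\F[u]=f\in L^q(\Omega)$ with $(u-\tilde u)|\psi|^p$:
\[\int|\nabla u|^p|\psi|^p\le\int|\nabla u|^{p-1}|\nabla\tilde u||\psi|^p+C\epsilon\int\big(|\nabla u|^{p-1}|\psi|^{p-1}|\nabla\psi|+|\nabla u|^p|\psi|^p+|f||\psi|^p\big).\]
We have $\int|f||\psi|^p\le C\|\psi\|^p$. Young's inequality, and the same argument for $v$, give \eqref{form}.

As $p\le2$, Young's inequality also gives $|\nabla w_l|^pw_l^{2-p}\le\rho^{p-2}|\nabla w_l|^2+\rho^pw_l^2$. By \eqref{energy}, the function $\psi_l=w_l^{2/p}/\|w_l^{2/p}\|$ satisfies
\[1\le C\int_{\{l<w<M\}}\rho^p\psi_l^p .\]
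Along a sequence $l\uparrow M$, $\psi_l$ converges weakly in $W_0^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$. By \eqref{form} it converges in $L^p(\rho^p\,dx)$. Since the sets $\{l<w<M\}$ decrease to the empty set, the right-hand side tends to $0$, a contradiction.
\end{proof}

In the plane we use a positive solution of the adjoint equation as a weight.

\begin{lemma}\label{plane}
Let $B\subset\R^2$ be a disc. Let $\mu$, $v$ and the symmetric matrix $A$ be smooth on $\overline B$, with $\sigma I\le A\le\kappa\sigma I$ and $\sigma>0$ continuous. Let $m$ solve
\[\Div\big(A(\nabla m-\mu m\nabla v)\big)=0\ \text{ in }B,\qquad m=1\ \text{ on }\partial B.\]
Then $1/C\le m\le C$, where $C$ depends only on $B$, $\kappa$, the $C^1$ norms of $\mu$ and $v$, and upper bounds for $\int\sigma$ and $\int|\nabla v|^2/\sigma$.
\end{lemma}

\begin{proof}
Fix $x_0\in B$. Let $G$ be the Dirichlet Green function of $\Div(A\nabla\cdot)+\mu A\nabla v\cdot\nabla$ with pole $x_0$. By the maximum principle, the sets $\{G>t\}$ and $\{G<t\}$ are connected. The local description of critical points in \cite{HW} then shows that $G$ has none. So its level sets are smooth closed curves around $x_0$. Put
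\[\Phi(t)=\int_{\{G=t\}}\frac{A\nabla G\cdot\nabla G}{|\nabla G|},\qquad\Psi(t,b)=\int_{\{G=t\}}e^{\mu(v-b)}\frac{A\nabla G\cdot\nabla G}{|\nabla G|}.\]
Green's formula gives $\Phi(0)=m(x_0)$ and $\Phi(\infty)=1$. For $|b|\le\|v\|_\infty$ we have $\Psi\simeq\Phi$ and $|\partial_b\log\Psi|\le C$.

Away from $x_0$, $\Div(e^{\mu(v-b)}A\nabla G)=e^{\mu(v-b)}(v-b)A\nabla G\cdot\nabla\mu$. So, if $b$ is a value of $v$ on $\{G=t\}$,
\[|\partial_t\Psi|\le C\int_{\{G=t\}}|\nabla v|\int_{\{G=t\}}\sigma\le C\Phi\Big(\int_{\{G=t\}}\frac{|\nabla v|^2}{\sigma|\nabla G|}\Big)^{1/2}\Big(\int_{\{G=t\}}\frac{\sigma}{|\nabla G|}\Big)^{1/2}.\]
Let $b(t)$ be the value of $v$ at the first point where a fixed ray from $x_0$ meets $\{G=t\}$. This point moves monotonically along the ray, so $b$ has variation at most $C$. By the coarea formula, $\log\Psi(t,b(t))$ has variation at most $C+C(\int|\nabla v|^2/\sigma)^{1/2}(\int\sigma)^{1/2}$.
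\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{uniq} b)}]
Here $u,v\in C^1(\Omega)$. Multiply $u$, $v$ and $\mu$ by a cut-off function equal to $1$ near $\{w\ge M/2\}$, and regard them as defined on a disc $B\supset\Omega$. Choose smooth $A_\epsilon$, $v_\epsilon$, $\mu_\epsilon$ with
\[\bar A+\epsilon I\le A_\epsilon\le\bar A+2\epsilon I,\qquad\|v_\epsilon-v\|_{C^1}+\|\mu_\epsilon-\mu\|_\infty\le\epsilon,\qquad\|\mu_\epsilon\|_{C^1}\le C.\]
Apply Lemma \ref{plane} to $A_\epsilon$, $v_\epsilon$ and $p'\mu_\epsilon$, with $\sigma\simeq\rho^{p-2}+\epsilon$. As $p\le4$, $|\nabla v_\epsilon|^2/\sigma\le C$. Hence $1/C\le m\le C$ uniformly in $\epsilon$, and testing with $m-1$ gives $\epsilon\|\nabla m\|_2^2\le C$.

Let $M/2<l<M$. Use $\varphi=mw_l$ in \eqref{diff}, which now holds with $\le$, and subtract the equation for $m$ tested with $w_l^2/2$. We obtain
\[\int_{\{w>l\}}me\le C(M-l)\int_{\{w>l\}}me+C\epsilon(1+\|\nabla m\|_2).\]
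Take $l$ close to $M$ and let $\epsilon\to0$. Then $\nabla w_l=0$, a contradiction.
\end{proof}

\section{Existence of two solutions}\label{S4}

In this section we assume $(A_0)$ and $(A_1)$. We begin with a lower bound. If $u\in E$ and $-\Delta_pu\ge-h^--\lambda c(u^-)^{p-1}$, then (F3) gives $\|u^-\|_\infty^{p-1}\le C(1+\lambda\|u^-\|_\infty^{p-1})$. Hence
\begin{equation}\label{low}
u\ge-C\qquad\text{for small }\lambda\ge0.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{mult}}]
\step1{The lower solutions of $(P_0)$ are uniformly bounded from above.}
In case a), let $u_0$ be the solution and $\alpha$ a lower solution. By (F1) there is a solution between $\alpha$ and $u_0+C$, for $C$ large. So $\alpha\le u_0$.

In case b), let $\beta$ be the upper solution. Define $\phi$ by $\phi(0)=0$ and $\phi'(s)=1+\epsilon e^{-\gamma s}$, where $(p-1)\gamma>2\mu_2$. Take $\epsilon$ so small that $\phi'(\beta)\le\min\{2,\theta^{-1/(p-1)}\}$. Then, for some $\epsilon'>0$,
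\[\F[\phi(\beta)]=(\phi')^{p-1}\F[\beta]+(\phi')^{p-2}\big[\mu\phi'(1-\phi')-(p-1)\phi''\big]|\nabla\beta|^p\ge h+\epsilon'|\nabla\phi(\beta)|^p .\]
By Lemma \ref{strict}, every lower solution lies below $\phi(\beta)$.

Fix $R$ larger than this upper bound and than the constant in \eqref{low}.

\step2{Choice of $K_0$.}
Let $\F[u]=f$ and $0\le\varphi\in C_c^\infty(\Omega)$. Testing with $\varphi^p$ gives
\begin{equation}\label{cacc}
\frac{\mu_1}2\int|\nabla u|^p\varphi^p+\int f\varphi^p\le C_0\int|\nabla\varphi|^p .
\end{equation}
Fix $\varphi_0$ and $K_0>0$ with $\int(h+K_0c)\varphi_0^p>C_0\int|\nabla\varphi_0|^p$. Put $M_\lambda=(K_0/\lambda)^{1/(p-1)}$ and consider, for $s\in[0,1]$,
\begin{equation}\label{hom}
\F[u]=h+c\big(s\lambda|u|^{p-2}u+(1-s)K_0\big),\qquad u\in E.
\end{equation}
By \eqref{cacc}, there is no solution for $s=0$.

\step3{For small $\lambda$, no solution of \eqref{hom} has $\max u=M_\lambda$.}
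Otherwise there are such solutions $u_j$, with $\lambda_j\to0$ and maxima $M_j\to\infty$. Their right-hand sides satisfy $|f_j|\le f_0:=|h|+K_0c$. The function $Z_j=e^{\mu_2(u_j-M_j)/(p-1)}$ satisfies $-\Delta_pZ_j\le Cf_0Z_j^{p-1}$, and its boundary value tends to $0$. By (F3),
\[1=\max Z_j\le o(1)+C\|f_0Z_j^{p-1}\|_q^{1/(p-1)}.\]
So $Z_j$ does not tend to $0$ in measure. Along a subsequence, $u_j-M_j$ is then bounded on sets of measure bounded from below. By \eqref{cacc} and Poincar\'e's inequality, $u_j-M_j$ is bounded in $L^p_{loc}(\Omega)$. Along a further subsequence, $u_j/M_j\to1$ a.e., and hence $f_j\to h+K_0c$ in $L^q(\Omega)$. This contradicts \eqref{cacc} with $\varphi=\varphi_0$.

\step4{Conclusion.}
Let $\mathcal O_1=\{u\in E:\|u\|_\infty<R\}$ and $\mathcal O_2=\{u\in E:-R<u<M_\lambda\}$. Replace $|\nabla u|^p$ by $Q_n(u)=\min\{|\nabla u|^p,n\}$. Composing the right-hand sides with $\cS$ then gives continuous maps with relatively compact range on $\overline{\mathcal O_2}$, so the Leray--Schauder degree is defined.

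The solutions of $-\Delta_pu=s\mu Q_n(u)+sh^+-h^-$, $s\in[0,1]$, are lower solutions of $(P_0)$ and satisfy \eqref{low}. So they lie in $\mathcal O_1$. For $s=0$ the map is constant. Thus the truncated problem $(P_0)$ has degree $1$ on $\mathcal O_1$. By Lemma \ref{compact} and Step 1, for all small $\lambda$ and large $n\le\infty$ the truncated problem $(P_\lambda)$ has no solution on $\partial\mathcal O_1$. So its degree on $\mathcal O_1$ is also $1$.

Fix such a $\lambda>0$, with $M_\lambda>R$. By Steps 2 and 3, \eqref{low} and Lemma \ref{compact}, for large $n$ the truncation of \eqref{hom} has no solution on $\partial\mathcal O_2$, and none in $\overline{\mathcal O_2}$ when $s=0$. The degree on $\mathcal O_2$ is therefore $0$. We obtain solutions of the truncated problem in $\mathcal O_1$ and in $\mathcal O_2\setminus\overline{\mathcal O_1}$. By Lemma \ref{compact}, subsequences converge to solutions of $(P_\lambda)$, and these do not lie on $\partial\mathcal O_1$.
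\end{proof}

\section{Construction of a degenerate solution}\label{S5}

From now on $p>2$. If $N\ge3$, take a ball in $\Omega$ on which $\mu$ is not constant, and in it two Lebesgue points of $\mu$ with values $m_0<m_1$. Let $\Sigma$ be the segment joining them. If $N=2$, let $\Sigma\subset\Omega$ be any segment. Choose coordinates with $\Sigma=[0,L]e_1$. Fix an integer $K>\max\{3,2/(2-p')\}$ and put
\[\delta(x)=\dist(x,\Sigma),\qquad r_i=2^{-i},\qquad d_i=r_i^K,\qquad S_i=\{\delta=r_i\}.\]
The shell between $S_i$ and $S_{i+1}$ is called \emph{stage $i$}. We use the stages $i\ge i_0$, with $i_0$ large, and often drop the index $i$.

\subsection*{The chain}
A \emph{piece} is the set of points at distance less than its \emph{radius} from its \emph{core}. \emph{Screen $i$} has core $S_i$ and radius $d_i$. The other pieces of stage $i$ have radius $d=d_i$. They are \emph{tubes}, whose core is a segment parallel to $e_1$, and \emph{balls}.

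In $\{x_1=0\}$, fill the cube of centre $\frac34re_2$ and side $r/(100N)$ with a grid of mesh $9d/2$. Through each grid point draw a row $\{0\le x_1\le L\}$. Order the rows like a snake, so that consecutive rows are neighbours and $x_2$ does not increase. Run through them alternately in the directions $\pm e_1$.
\begin{itemize}
\item If $N\ge3$, each row is the core of one tube. The whole array is translated by a vector $z_i$ with $|z_i|\le r/(100N)$, chosen in Lemma \ref{avg}.
\item If $N=2$, all rows are cut in the same way into cores of equal length $\simeq d/r$, separated by gaps of length $9d/2$. The vertical lines through the midpoints of the cores cut the shell into slabs. We set $\mu=m_0$ and $\mu=m_1$ on them alternately, and $\mu=m_0$ outside the shells.
\end{itemize}
This gives tubes $T_1,\dots,T_n$. The end of each core is at distance $9d/2$ from the beginning of the next. We insert two balls whose centres divide this gap into three equal parts. To the junction of $T_j$ and $T_{j+1}$ we attach a value $m(j)\in\{m_0,m_1\}$. It is the Lebesgue value at the nearby end of $\Sigma$ if $N\ge3$, and the value of $\mu$ in that slab if $N=2$. In both cases $m(j)$ alternates.

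Join the free end of $T_1$ to screen $i$ by a string of balls in the direction $e_2$. Join the free end of $T_n$ to screen $i+1$ by a string in the direction $-e_2$. We require that consecutive pieces, of radii $d'\ge d''$, have cores at distance between $d'+d''/2$ and $d'+3d''/4$. The strings have length $\simeq r\gg d$, so we can also prescribe the parity of their numbers of balls. Pieces that are not consecutive are then at distance at least $d_{i+1}/2$.

Give the tubes and balls signs that alternate along the chain, as follows. The ball next to screen $i$ has sign $+$, and the ball next to screen $i+1$ has sign $-$. The tube $T_j$ has sign $\varsigma_j=+1$ if $m(j)=m_0$, and $\varsigma_j=-1$ if $m(j)=m_1$.

Remove from each tube two ends, cutting at the same distance, between $2d$ and $3d$, from the endpoints of its core. What remains is the \emph{straight part}, a cylinder of length $2\ell d$ with $2\ell$ an integer. Let $U$ be the union of all pieces. The components of $U$ minus the straight parts are the \emph{nodes}. A \emph{small} node consists of two balls and two ends of tubes. A \emph{large} node contains a screen. We have
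\[n\simeq(r/d)^{N-1},\ \ \ell\simeq1/d\quad(N\ge3),\qquad n\simeq(r/d)^2,\ \ \ell\simeq1/r\quad(N=2).\]

\subsection*{The function $v$}
Let $V(t)=\big((1-t^{p'})^+\big)^2$ and $\Theta(t)=\int_t^\infty(1-s^2)^+ds$. Put
\[g=g_i=\Gamma\,\frac{\log(1/d_i)}{n_i},\]
where the constant $\Gamma$ is fixed in Section \ref{S6}. By the choice of $K$, as $i\to\infty$,
\begin{equation}\label{small}
g^{p-1}d^{-p}\to0,\qquad g^2r^{N-2}d^{-N}\to0 .
\end{equation}
Let $v$ be the sum, over $i\ge i_0$, of the functions $g_i\Theta((\delta-r_i)/d_i)$ and of the functions $\pm g_iV(\dist(x,\text{core})/d_i)$, one for each tube and ball, with its sign. Put $h=\F[v]$.

\begin{lemma}\label{vprop}
We have $v\in C_c^1(\Omega)$, $\nabla v=0$ outside $U$, and $\|h\|_\infty\to0$ as $i_0\to\infty$. Where two pieces overlap, the gradients of their summands have positive scalar product. In particular, $U^*=\{\nabla v\ne0\}$ is $U$ minus the cores of the tubes and balls, and it is connected.
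\end{lemma}

\begin{proof}
Let $x$ lie in two pieces, and let $x',x''$ be the nearest points of their cores. Then
\[|x-x'|^2+|x-x''|^2<d'^2+d''^2\le|x'-x''|^2,\]
so $(x-x')\cdot(x-x'')<0$. The choice of signs gives the claim on the gradients.

At distance more than $d/4$ from the cores of the tubes and balls, $\nabla v$ is Lipschitz with constant $Cg/d^2$. Closer to such a core only one summand varies, and $|V'(t)|^{p-1}=Ct(1-t^{p'})^{p-1}$. So $a(\nabla v)$ is Lipschitz in stage $i$ with constant $Cg^{p-1}d^{-p}$, and it tends to $0$ at $\Sigma$. Now use \eqref{small}.
\end{proof}

\subsection*{Weighted inequalities}
When working in stage $i$, we take $d$ as the unit of length and divide $\bar A,J,e,\vartheta$ by $g^{p-2}$. Equation \eqref{diff} is unchanged. We put
\[A=Da(\nabla v/g),\qquad\sigma=|\nabla v/g|^{p-2}.\]
Then $|\nabla v|\le Cg$, $A\simeq\sigma I$ and $A\le C\bar A$. The parameters of neighbouring stages are comparable, so passing from the units of one to those of the other only changes constants. Constants never depend on $i$.

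On a straight part we use coordinates $(s,y)$, with $0<s<2\ell$ measured from the node under consideration and $|y|<1$. There $v=v_0\pm gV(|y|)$ with $v_0$ constant. Hence $\sigma$ depends only on $y$, $Ae_1=\sigma e_1$ and $A\nabla v\perp e_1$. Put
\[\sigma_0=\int\sigma\,dy,\qquad\bar V=\frac1{\sigma_0}\int\sigma V\,dy>0,\qquad\bar w(s)=\frac1{\sigma_0}\int\sigma w\,dy,\qquad\tilde w=w-\bar w .\]
Then
\begin{equation}\label{orth}
\int\sigma\tilde w\,dy=\int\sigma\,\partial_s\tilde w\,dy=0,\qquad A\nabla w\cdot\nabla v=A\nabla\tilde w\cdot\nabla v .
\end{equation}

For a small node put $\nu=R=1$. For a large node put $\nu=r^{N-2}d^{1-N}$ and $R=1/d$. By \eqref{small},
\begin{equation}\label{nuR}
g\sqrt{\nu R}\to0 .
\end{equation}

\begin{lemma}\label{poinc}
Let $w$ be Lipschitz. On each cross-section of a straight part, $\int\sigma\tilde w^2dy\le C\int\sigma|\nabla_yw|^2dy$. For each node $\cN$ there is a number $w_\cN$ between $\inf_\cN w$ and $\sup_\cN w$ such that, with $I=\int_\cN\sigma|\nabla w|^2$,
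\[\int_{\cN\cap B}\sigma|w-w_\cN|^2\le CRI,\qquad\int_\cN\sigma|w-w_\cN|^2\le C\nu RI,\qquad|\bar w(0)-w_\cN|^2\le CRI,\]
for every unit ball $B$. If $w$ is constant on the inner half of the screen, $w_\cN$ can be taken to be this constant.
\end{lemma}

\begin{proof}
Cover $\cN$, with bounded overlap, by $O(\nu)$ patches $P$. These are the balls, the ends of tubes, and the parts of the screen lying over balls of radius $2$ in its core. Let $\sigma_P$ be the weight generated by the summand of $P$ alone. By Lemma \ref{vprop}, $\sigma\simeq\sum\sigma_P\mathbf 1_P$.

Let $t$ be the distance to the core. Then $\sigma_P\simeq(1-t)^{p-2}$ on a screen, and $\sigma_P\simeq t^{(p-2)/(p-1)}(1-t)^{p-2}$ otherwise. With $w_P$ the weighted mean,
\[\int_P\sigma_P|w-w_P|^2\le C\int_P\sigma_P|\nabla w|^2 .\]
Indeed, this is the usual Poincar\'e inequality on the part where $\sigma_P$ is bounded from below. It extends to the rest of $P$ by integrating along the normals to the core, since there the weight is monotone up to constants. The same proof applies to cross-sections. For $N=2$ one also uses that $1/\sigma_P$ is integrable across the core.

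Adjacent patches share a ball of fixed radius on which both weights are bounded from below. So $|w_P-w_{P'}|^2\le C\int_{P\cup P'}\sigma|\nabla w|^2$. Any two patches are joined by a chain of $O(R)$ patches, and the Cauchy--Schwarz inequality gives $|w_P-w_{P'}|^2\le CRI$. Take for $w_\cN$ one of the $w_P$. The estimate for $\bar w(0)$ follows by averaging over $-1<s<0$.
\end{proof}

Let $\cN_j$ be the small node between $T_j$ and $T_{j+1}$. Put
\[\omega_j^2=\int_{\cN_j}|\mu-m(j)|^2+\int_{\{0<s<\ell+1\}}\frac{|\mu-m(j)|^2}{(1+s)^2},\]
where the last integral is over both adjacent straight parts. Clearly $\omega_j\le C$.

\begin{lemma}\label{avg}
The vectors $z_i$ can be chosen so that $n^{-1}\sum_j\omega_j\to0$ as $i\to\infty$.
\end{lemma}

\begin{proof}
If $N=2$, then $\omega_j\le C/\ell$. Let $N\ge3$. The part $s>r/d$ contributes $O(d/r)$ to $\omega_j^2$. Averaged over all admissible $z_i$, the rest is at most $C$ times the mean of $|\mu-m(j)|^2$ over a ball of radius $Cr$ (in the original units) around the corresponding Lebesgue point. This mean tends to $0$.
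\end{proof}

\begin{lemma}\label{maxp}
Let $i_0\le i<k$ and let $w\in C^1(\{r_k\le\delta\le r_i\})$ solve \eqref{diff}, with $\mu$ possibly replaced by $\theta\mu$, $\theta\in[0,1]$. Then $w$ attains its maximum and its minimum on $S_i\cup S_k$.
\end{lemma}

\begin{proof}
Suppose that the maximum $M$ is not attained there. The part of $U^*$ in this region is connected and reaches the boundary. By the strong maximum principle, $\nabla v=0$ on $\{w=M\}$. So $\sup_{\{w>l\}}|\nabla v|\to0$ as $l\uparrow M$.

The region contains finitely many pieces, and $w_l$ vanishes near its boundary. Chaining as in Lemma \ref{poinc} gives $\int|\nabla v|^{p-2}w_l^2\le C'\int|\nabla v|^{p-2}|\nabla w_l|^2$, with $C'$ independent of $l$. By \eqref{energy} and \eqref{rho}, $\int_{\{w>l\}}e\le o(1)\int_{\{w>l\}}e$, a contradiction. The minimum is treated in the same way.
\end{proof}

\section{A decay estimate}\label{S6}

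For $k>i_0$ let $\Omega_k=\{r_k<\delta<r_{i_0}\}$. For $\tau\in[0,1]$ consider
\begin{equation}\label{Dk}
\F[v+w]=h\ \text{ in }\Omega_k,\qquad w=0\ \text{ on }S_{i_0},\qquad w=\tau\ \text{ on }S_k,\qquad w\in C^1(\overline{\Omega_k}).
\end{equation}
We extend $w$ by $\tau$ inside $S_k$. By Lemma \ref{maxp}, $0\le w\le\tau$ and
\[O_i:=\max_{\{\delta\le r_i\}}(\tau-w)=\max_{S_i}(\tau-w).\]

\begin{prop}\label{decay}
There are $\Gamma$ and $K_1$ such that, if $i_0$ is large, every solution of \eqref{Dk} has the following property. If $i_0<i<k$ and $O_{i-1}\le d_i^{K_1}$, then
\[O_i\le O_{i+1}+d_iO_{i-1}.\]
\end{prop}

\begin{proof}
Put $t=O_{i-1}$. We work in $\{r_{i+2}\le\delta\le0.9\,r_{i-1}\}$. We write $\eps$ for any quantity of the form $d^{-C}(t^\beta+e^{-\beta\ell})$, where $C,\beta>0$ may change from line to line. For $K_1$ and $i_0$ large, each of the finitely many $\eps$ below is at most $d^2$.

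\step1{Linearization.}
Apply (F2) to $v+w$ and to $v$ at scale $r$, and interpolate. In the original units this gives
\begin{equation}\label{grad}
|\nabla w|\le Cr^{-1}t^{\alpha/(1+\alpha)}.
\end{equation}
Since $Da$ is locally H\"older continuous, $|\bar A-A|\le\eps$. As $A\le C\bar A\simeq|\bar A|I$, it follows that
\begin{equation}\label{AA}
|(\bar A-A)\xi|^2\le\eps\,\bar A\xi\cdot\xi\qquad(\xi\in\R^N).
\end{equation}
Test \eqref{diff} with $(\tau-w)$ times the square of a cut-off function. Using $|J|^2\le Ce$, we get
\begin{equation}\label{crude}
\int e\le d^{-C}t^2,\qquad\text{and hence}\qquad\|J-A\nabla w\|_2\le\eps t .
\end{equation}
Therefore, for Lipschitz $\varphi$ supported in our region and vanishing inside $S_k$,
\begin{equation}\label{lin}
\Big|\int A\nabla w\cdot(\nabla\varphi-p'\mu\varphi\nabla v)\Big|\le\eps t\,\|\varphi\|_{W^{1,\infty}} .
\end{equation}

Our test functions will be given on a node and its two straight parts, and will vanish at the far ends. We extend them by the same formulas to a thin collar of fixed width, and cut them off there. Since $A=0$ in the collar, this does not affect the left-hand side of \eqref{lin}.

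\step2{Energy near a node.}
For a tube, let $\phi$ be the increment of $\bar w$ over the central unit interval of its straight part, in the direction of the chain. Let $\cN$ be a node, with incoming and outgoing straight parts $T,T'$ and increments $\phi,\phi'$. Put $\psi(s)=\bar w(s+1)-\bar w(s)$, so that $\psi(\ell-\frac12)$ equals $-\phi$ on $T$ and $\phi'$ on $T'$.

Fix a small constant $\kappa>0$. Let $\chi=1$ on $\cN$ and for $s\le1$, and let
\[\chi=1+\kappa(s-1)\ \text{ on }[1,\ell+1],\qquad\chi=(1+\kappa\ell)e^{-\kappa(s-\ell-1)}\ \text{ on }[\ell+1,2\ell-1].\]
On the last unit interval let $\chi$ go affinely to $0$. Thus $|\chi'|\le\kappa\chi$, except on that interval, where $\chi+|\chi'|\le\eps$. Put
\[X^2=\int_\cN\sigma|\nabla w|^2+\int_{T\cup T'}\chi^2\sigma|\nabla\tilde w|^2 .\]
We claim that
\begin{equation}\label{node}
|\psi(s)-\psi(0)|\le CgX+\eps t\quad(0\le s\le\ell),\qquad X\le C\sqrt R\,(|\phi|+|\phi'|)+\eps t .
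\end{equation}

For the first estimate, let $\Xi(s')=\min\{1,(s')^+\}$ and use \eqref{lin} with $\varphi=\Xi(s')-\Xi(s'-s)$ on one straight part. By \eqref{orth} and $\int_0^{\ell+1}\chi^{-2}\le C$,
\[\sigma_0|\psi(s)-\psi(0)|\le Cg\int_{\{s'<\ell+1\}}\sigma|\nabla\tilde w|+\eps t\le CgX+\eps t.\]

For the second, put $b=\bar w(0)-w_\cN$ on each straight part. By Lemma \ref{poinc}, $|b|\le C\sqrt RX$. Define the Lipschitz function
\[z=w-w_\cN\ \text{ on }\cN,\qquad z=\tilde w+b(1-s)^+\ \text{ on }T\cup T'.\]
It satisfies $|z|\le Ct$. If $\cN$ contains screen $k$, we take $w_\cN=\tau$, so that $z=0$ inside $S_k$. Test \eqref{diff} with $\chi^2z$, cut off in the collar.

Near $\cN$ we have $J\cdot\nabla z=e\ge\sigma|\nabla w|^2/C$. Near the straight parts, \eqref{AA} gives
\[J\cdot\nabla\tilde w\ge\tfrac12\bar A\nabla\tilde w\cdot\nabla\tilde w+A\nabla\bar w\cdot\nabla\tilde w-\eps|\bar w'|^2 .\]
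The middle term has zero integral on each cross-section, by \eqref{orth}, and $\int|\bar w'|^2\le C\int e$. So these terms contribute at least $X^2/C-\eps t^2$. In all other terms, \eqref{crude} allows us to replace $J$ by $A\nabla w$ and to drop $\vartheta$, with an error $\eps t^2$. What remains is:
\begin{itemize}
\item the term from $b(1-s)^+$, equal to $-\sigma_0b\,\psi(0)$ on each straight part;
\item the term from $\nabla\chi$, equal to $2\int\chi\chi'\sigma\tilde w\,\partial_s\tilde w$ by \eqref{orth}, and at most $C\kappa X^2+\eps t^2$ in absolute value;
\item the term $p'\int\mu\chi^2z\,A\nabla w\cdot\nabla v$, at most $Cg\sqrt{\nu R}\,X^2$ in absolute value, by \eqref{orth} and Lemma \ref{poinc}.
\end{itemize}
The constants in these bounds do not depend on $\kappa$. For small $\kappa$, \eqref{nuR} gives $X\le C\sqrt R\sum_{T,T'}|\psi(0)|+\eps t$. The first estimate and \eqref{nuR} now prove \eqref{node}.

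\step3{Balance of flux.}
Let $\eta=1$ on $\cN$ and for $s\le\ell-\frac12$, let $\eta=0$ for $s\ge\ell+\frac12$, and let $\eta$ be affine in between.

Suppose that $\cN$ is large and does not contain screen $k$. Then \eqref{lin} with $\varphi=\eta$ gives $|\phi'|\le C|\phi|+Cg\sqrt\nu X+\eps t$. By \eqref{node} and \eqref{nuR},
\begin{equation}\label{large}
|\phi'|\le C|\phi|+\eps t .
\end{equation}
For screen $k$ this is trivial, since $\phi'=0$.

Suppose that $\cN=\cN_j$ is small, so that $\phi=\phi_j$ and $\phi'=\phi_{j+1}$. Take $\varphi=\eta W$ with $W=e^{p'm(j)(v-v_0)}$. Then
\[\nabla\varphi-p'\mu\varphi\nabla v=W\nabla\eta+p'(m(j)-\mu)\varphi\nabla v .\]
By \eqref{orth}, the second term contributes $O(g\omega_jX)$ to \eqref{lin}.

Now consider the central intervals. There $W=1\pm\varsigma_jp'm(j)gV+O(g^2)$, with sign $+$ on $T_j$ and $-$ on $T_{j+1}$. Also $\chi\ge\ell/C$, so \eqref{orth} gives $\int W\sigma\,\partial_s\tilde w=\int(W-1)\sigma\,\partial_s\tilde w=O(gX/\ell)$. With \eqref{node} we obtain
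\[\big(1+\varsigma_jp'm(j)\bar Vg\big)\phi_j-\big(1-\varsigma_jp'm(j)\bar Vg\big)\phi_{j+1}=O\big(g(\omega_j+g+\ell^{-1})(|\phi_j|+|\phi_{j+1}|)+\eps t\big).\]
Consequently
\begin{equation}\label{rec}
|\phi_{j+1}|\le e^{g\gamma_j}|\phi_j|+\eps t,\qquad\gamma_j=2p'\bar V\varsigma_jm(j)+C(\omega_j+g+\ell^{-1}).
\end{equation}

\step4{Conclusion.}
The numbers $\varsigma_jm(j)$ alternate between $m_0$ and $-m_1$. Put $c_0=p'\bar V(m_1-m_0)>0$. By Lemma \ref{avg}, the sum of the $\gamma_j$ over a stage is $-(c_0+o(1))n$, and their sum over any interval of indices is at most $o(n)$. Choose $\Gamma=(N+4)/c_0$ and recall that $gn=\Gamma\log(1/d)$. For large $i_0$, the product of the $e^{g\gamma_j}$ over a stage is at most $d^{N+3}$, and their product over any interval is at most $1/d$.

In the first tube of stage $i-1$ we have $|\phi|\le t$. By \eqref{rec}, $|\phi|\le C(d^{N+3}+\eps)t$ in its last tube. By \eqref{large} and \eqref{rec},
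\[|\phi|\le\Phi:=C(d^{N+2}+\eps)t\]
in all tubes of stage $i$ and in the first tube of stage $i+1$. By \eqref{node}, $X\le C\sqrt R\,\Phi$ at every node from screen $i$ to screen $i+1$.

It follows that $\bar w$ changes by at most $C\ell\Phi$ along each straight part, and that $|b|\le CR\Phi$ at each node. By Lemma \ref{poinc} and the local boundedness estimate, $|w-w_\cN|\le CR\Phi$ on $S_i$ and on $S_{i+1}$. Adding up,
\[\operatorname*{osc}_{S_i\cup S_{i+1}}w\le C(n\ell+1/d)\Phi\le Cd^{-N}\Phi\le C(d^2+\eps)t\le d\,t .\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{counter} and \ref{main}}\label{S7}

Let $D=\{\delta<r_{i_0}\}$.

\begin{prop}\label{bump}
If $i_0$ is large, there is $\tau_0>0$ with the following property. For every $\tau\in(0,\tau_0]$ there is $w\in C^1(\overline D)$ with $0\le w\le\tau$ and
\[\F[v+w]=h\ \text{ in }D,\qquad w=0\ \text{ on }\partial D,\qquad w=\tau\ \text{ on }\Sigma .\]
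\end{prop}

\begin{proof}
Put $t_i=d_{i+1}^{K_1}$ and $\tau_0=t_{i_0}/2$, and fix $k$. For $w\in C^1(\overline{\Omega_k})$ and $\theta\in[0,1]$, let $\hat w$ solve
\[-\Delta_p(v+\hat w)=-\Delta_pv+\theta\mu\big(|\nabla(v+w)|^p-|\nabla v|^p\big)\]
with the boundary values of \eqref{Dk}. By (F2), the map $(\theta,\tau,w)\mapsto\hat w$ is completely continuous. By Lemma \ref{maxp} and (F2), its fixed points are bounded in $C^1$, and for $\tau=0$ the only one is $w=0$. For $\theta=\tau=0$ the map is zero, so the degree is $1$. The Leray--Schauder continuation theorem \cite{LS} gives a connected set of solutions $(\tau,w)$ of \eqref{Dk} that contains $(0,0)$ and projects onto $[0,\tau_0]$.

On this set consider the closed condition that $O_i\le t_i$ for $i_0\le i\le k$. It holds at $(0,0)$. The ratio $q_0=t_{i+1}/t_i$ is constant and at most $1/4$. When the condition holds, Proposition \ref{decay} gives, for large $i_0$,
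\[O_i\le(q_0+d_i/q_0)\,t_i<t_i\qquad(i_0<i<k).\]
Also $O_{i_0}=\tau<t_{i_0}$ and $O_k=0$. So the condition is open as well, and it holds on the whole connected set.

Fix $\tau$ and let $k\to\infty$. By (F2), a subsequence converges in $C^1_{loc}(\overline D\setminus\Sigma)$ to a solution $w$ with $0\le\tau-w\le t_i$ on $\{\delta\le r_i\}$. By \eqref{grad}, $\nabla w\to0$ at $\Sigma$ if $K_1$ is large. Thus $a(\nabla(v+w))$ is continuous and vanishes on $\Sigma$. Cutting off test functions near $\Sigma$ shows that the equation holds in all of $D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter} a)}]
Extend $w$ by $0$ outside $D$. By (F4), $v+w$ is a lower solution of $(P_0)$, and $v+\tau$ is an upper solution above it. By (F1) there is a solution between them, and it equals $v+\tau$ on $\Sigma$. Different values $\tau\in(0,\tau_0]$ give different solutions. By Lemma \ref{vprop}, $\|h\|_\infty$ is as small as we wish.
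\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter} b)}]
Fix $r_*$ such that $Q_1=\{\delta<r_*\}$ and $Q_2=\{\delta<2r_*\}$ are relatively compact in $\Omega$. Take $i_0$ so large that $v$ is supported in $Q_1$, and let $w$ be given by Proposition \ref{bump}, extended by $0$. We add to $h$ a function $h_1\ge0$ which amplifies $w$ until the lower solution blows up.

\step1{There is a Lipschitz function $\alpha$ with $\F[\alpha]\le h$ in $Q_2$, $\alpha=\epsilon_0>0$ on $\partial Q_1$ and $\alpha=0$ on $\partial Q_2$.}
Put $r'=r_{i_0}-d_{i_0}/4$. For $\delta\ge r'$ we have $v=\mathcal V(\delta)$ with $\mathcal V'\le0$. By the strong maximum principle in $U^*\cap D$, $w>0$ on $\{\delta=r'\}$. Let $\mathcal U$ be the decreasing function with
\[\mathcal U(2r_*)=0,\qquad|\mathcal U'|^{p-1}=|\mathcal V'|^{p-1}+\epsilon\,\delta^{1-N}.\]
Since $\mu\ge0$ and $\Delta\delta\le(N-1)/\delta$, we have $\F[\mathcal U(\delta)]\le\F[v]$. For small $\epsilon$, $\mathcal U(r')<v+w$ on $\{\delta=r'\}$. Take $\alpha=v+w$ for $\delta\le r'$ and $\alpha=\max\{v+w,\mathcal U(\delta)\}$ for $\delta\ge r'$, and use (F4).

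\step2{Definition of $h_1$.}
For $H>0$, (F1) gives a solution $z$ of $\F[z]=0$ in $\Omega\setminus\overline{Q_1}$ with $z=0$ on $\partial Q_1$, $z=-H$ on $\partial\Omega$ and $-H\le z\le0$. Let $\pi$ be $p$-harmonic in the same set, with boundary values $1$ and $0$ respectively. By $(A_1)$ and comparison,
\[e^{\mu_1z/(p-1)}\ge\pi>0,\qquad e^{\mu_2z/(p-1)}\le\pi+e^{-\mu_2H/(p-1)}.\]
Put $\xi=-z$. There is $\xi_0$, independent of $H$, with $\xi<\xi_0$ on $\overline{Q_2}\setminus Q_1$. For large $H$, the band $\mathcal B=\{\xi_0<\xi<\xi_0+1\}$ lies in a fixed compact subset of $\Omega\setminus Q_2$. By (F2), $|\nabla z|\le C$ there, uniformly in $H$.

For a locally Lipschitz function $y\ge0$ of one variable, put $Y[y]=-\int_0^\xi y^{1/(p-1)}$. Then
\begin{equation}\label{Y}
\F[Y[y]]=\big(y'+\mu(y-y^{p'})\big)(\xi)\,|\nabla z|^p .
\end{equation}
Let $y_0=\min\{1,(\xi-\xi_0)^+\}$ and $h_1=\F[Y[y_0]]$, extended by $0$ to $Q_1$. By \eqref{Y},
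\[|\nabla z|^p\mathbf 1_{\mathcal B}\le h_1\le C\mathbf 1_{\mathcal B}.\]
In particular, $\int h_1$ is at least the $p$-capacity of $\overline{Q_1}$ in $\Omega$. The function equal to $v$ in $Q_1$ and to $Y[y_0]$ outside is constant near $\partial\Omega$. After subtracting this constant, it solves $(P_0)$ with datum $h+h_1$.

\step3{A lower solution tending to $-\infty$.}
Choose $\zeta>0$ with $\xi_0\zeta^{1/(p-1)}<\epsilon_0/2$. Let $y_1=y_0+\zeta e^{-\mu_2\xi}$ on $[0,\xi_0+1]$, and continue $y_1$ by the equation $y_1'=\mu_1(y_1^{p'}-y_1)$. Then $y_1$ blows up at a finite $\xi^*$, independent of $H$, and $\int_0^{\xi^*}y_1^{1/(p-1)}=\infty$. By \eqref{Y}, $\F[Y[y_1]]\le h_1$.

Take $H>\xi^*$, and as large as Step 2 requires. The open set $G=\overline{Q_1}\cup\{\xi<\xi^*\}$ is relatively compact in $\Omega$. The function $\epsilon_0/2+Y[y_1]$ is below $\alpha$ on $\partial Q_1$ and above $\alpha$ on $\partial Q_2$. We glue the two by taking their maximum in $Q_2\setminus Q_1$. By (F4) we obtain a locally Lipschitz function $\underline u$ with
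\[\F[\underline u]\le h+h_1\ \text{ in }G,\qquad\underline u\to-\infty\ \text{ at }\partial G .\]

\step4{For a suitable $i_0$, $\cS(h+h_1)>0$ in $\Omega$.}
As $i_0\to\infty$, $h\to0$ uniformly. Meanwhile $h_1\ge0$ stays bounded and $\int h_1$ stays away from $0$. So a subsequence of $h+h_1$ converges weakly to some $h_\infty\gneqq0$. By (F3), $\cS(h+h_1)>0$ on $\overline{Q_1}$ for some $i_0$, which we now fix. Outside $Q_1$ this function is $p$-superharmonic, so it is positive in $\Omega$.

\step5{Conclusion.}
Let $u$ solve $(P_\lambda)$ with $c\equiv1$, datum $h+h_1$ and small $\lambda>0$. By \eqref{low}, $u\ge\cS(h+h_1-C\lambda)$. By Step 4 and (F3), $u>0$ on $\overline G$ if $\lambda$ is small enough. Since $u\in C^1(\overline G)$, there is $\epsilon>0$ with
\[\F[u]\ge h+h_1+\epsilon|\nabla u|^p\quad\text{in }G.\]
For every constant $C$, $(\underline u+C-u)^+$ has compact support in $G$. Lemma \ref{strict} then gives $\underline u+C\le u$ for every $C$, which is impossible.
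\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $p\le2$, ii) is Theorem \ref{uniq} a). If $\mu$ is constant, it is \cite[Theorem 1.2]{DF}: change $u$ into $-u$ if $\mu<0$, and use monotonicity if $\mu=0$. Conversely, ii) implies i) by Theorem \ref{counter} a). None of this uses $(A_1)$.

Under $(A_1)$, ii) implies iii) by Theorem \ref{mult} a). Clearly iii) implies iv). Finally, iv) implies i) by Theorem \ref{counter} b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADJT14} D. Arcoya, C. De Coster, L. Jeanjean, K. Tanaka, Remarks on the uniqueness for quasilinear elliptic equations with quadratic growth conditions, J. Math. Anal. Appl. 420 (2014), 772--780.
\bibitem{ADJT15} D. Arcoya, C. De Coster, L. Jeanjean, K. Tanaka, Continuum of solutions for an elliptic problem with critical growth in the gradient, J. Funct. Anal. 268 (2015), 2298--2335.
\bibitem{BM} G. Barles, F. Murat, Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions, Arch. Rational Mech. Anal. 133 (1995), 77--101.
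\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, Quelques propri\'et\'es des op\'erateurs elliptiques quasi lin\'eaires, C. R. Acad. Sci. Paris S\'er. I 307 (1988), 749--752.
\bibitem{BoMa} G. Bottaro, M. E. Marina, Problema di Dirichlet per equazioni ellittiche di tipo variazionale su insiemi non limitati, Boll. Un. Mat. Ital. 8 (1973), 46--56.
\bibitem{CM} Z. Chaouai, S. Maatouk, Multiplicity of solutions for a class of elliptic problem of $p$-Laplacian type with a $p$-gradient term, arXiv:1710.03440.
\bibitem{CT} Z. Chaouai, M. Tamaazousti, A priori bounds and multiplicity results for slightly superlinear and sublinear elliptic $p$-Laplacian equations, arXiv:2211.15222.
\bibitem{DF} C. De Coster, A. J. Fern\'andez, Existence and multiplicity for elliptic $p$-Laplacian problems with critical growth in the gradient, arXiv:1801.04155.
\bibitem{DFJ} C. De Coster, A. J. Fern\'andez, L. Jeanjean, A priori bounds and multiplicity of solutions for an indefinite elliptic problem with critical growth in the gradient, arXiv:1803.02658.
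\bibitem{DJ} C. De Coster, L. Jeanjean, Multiplicity results in the non-coercive case for an elliptic problem with critical growth in the gradient, arXiv:1507.04880.
\bibitem{DB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, Nonlinear Anal. 7 (1983), 827--850.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{HW} P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, Amer. J. Math. 75 (1953), 449--476.
\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, 1968.
\bibitem{LPR} T. Leonori, A. Porretta, G. Riey, Comparison principles for $p$-Laplace equations with lower order terms, Ann. Mat. Pura Appl. 196 (2017), 877--903.
\bibitem{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.
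\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem{NS} G. Nornberg, B. Sirakov, A priori bounds and multiplicity for fully nonlinear equations with quadratic growth in the gradient, arXiv:1802.01661.
\bibitem{Po} A. Porretta, On the comparison principle for $p$-Laplace type operators with first order terms, Quad. Mat. 23 (2008), 459--497.
\bibitem{So} Ph. Souplet, A priori estimates and bifurcation of solutions for a noncoercive elliptic equation with critical growth in the gradient, arXiv:1411.0884.
\bibitem{Va} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984), 191--202.
\end{thebibliography}

\end{document}
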